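\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\un{\mathbf 1}
\def\cR{\mathcal R}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\fS{\mathfrak S}\def\eps{\varepsilon}
\def\per{{\rm per}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\title{Point defects in metals at zero temperature:\\ Inverse-volume convergence of the supercell method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the supercell method for a point defect in a metallic crystal, described by the reduced Hartree--Fock model with Coulomb interaction at zero temperature. The Fermi surface of the host is assumed to be regular, curved and not nested. The defect can have any size and any charge. We first construct the ground state of the infinite metal containing the defect. We then prove that the supercell method, with exact integration over the Brillouin zone, converges to it without spectral pollution, and that the error on the defect energy is $O(L^{-3+\eps})$ for a supercell of side $L$. The $L^{-1}$ error known for charged defects in insulators is therefore absent. The exponent $3$ is already attained at second order in the defect.
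\end{abstract}

\section{Introduction}

The subject of this article is the finite-size error made when the energy of a point defect in a metal is computed by the supercell method.

Consider a crystal with nuclear charge $\mu_\per+\nu$, where $\mu_\per$ is periodic with respect to a lattice $\cR\subset\R^3$ and $\nu$ is a localized defect. The supercell method replaces $\nu$ by
$$
\nu_L:=\sum_{R\in L\cR}\nu(\cdot-R).
$$
The defect energy is approximated by the difference $E_L(\nu)$ between the energies per supercell with and without the defects. The electrons are governed by an operator $-\Delta+V_\per+W_L$. In electronic structure calculations $W_L$ is an unknown: it is the potential created by the defects and by the electrons they displace. We use the reduced Hartree--Fock (rHF) model, that is, the Kohn--Sham model without exchange and correlation.

For a prescribed perturbation, Canc\`es, Ehrlacher and Maday \cite{CEM1,CEM2} proved that the supercell method produces no spectral pollution, and that the eigenvalues in spectral gaps converge exponentially in $L$. For the rHF model of an insulator, Canc\`es, Deleurence and Lewin \cite{CDL} proved that the defect energy converges. Gontier and Lahbabi \cite{GL} then identified the $L^{-1}$ error predicted by Makov and Payne \cite{MP}, up to a remainder which is cubic in $\nu$. These results rest on a spectral gap, which makes the resolvent decay exponentially. A survey is given in \cite{GLO}.

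Much less is known for metals, where the Fermi level lies in the continuous spectrum. The resolvent then decays like $|x|^{-1}$, so that its periodic images are not summable. Frank, Lewin, Lieb and Seiringer \cite{FLLS} estimated the energy needed to perturb a Fermi sea, and obtained the thermodynamic limit of the free gas in a prescribed potential. Planar defects in the homogeneous gas are studied in \cite{CCS}, and Brillouin zone quadrature for perfect metals in \cite{CEGLL}. A positive temperature restores exponential decay; see \cite{Levitt} for small defects in the rHF model and \cite{CLO} for tight-binding models. To our knowledge, even the convergence of $E_L(\nu)$ had not been established for a metallic crystal at zero temperature.

We prove that, under geometric assumptions on the Fermi surface of the host,
$$
|E_L(\nu)-E(\nu)|\le C_\eps L^{-3+\eps}\qquad\text{for all }\eps>0,
$$
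where $E(\nu)$ is the energy of the defect in the infinite metal. There is no smallness, neutrality or non-degeneracy condition on $\nu$.

The proof expresses the energy through perturbation determinants, in the spirit of Fumi's formula \cite{Fumi}. The term which is linear in the periodic images has zero mean over the Brillouin zone of the supercell. At distance $y$ from the spectrum, the rest has size $L^{-3}/y$, and integrating over $y$ costs only a logarithm. Concavity and metallic screening carry this estimate over to the nonlinear problem.

The periodic model is recalled in Section~\ref{sec:model}. In Section~\ref{sec:whole} we state our assumptions and describe the infinite metal with a defect (Theorem~\ref{th:whole}); the proof occupies Section~\ref{sec:pf1}. The main result, Theorem~\ref{th:main}, is stated in Section~\ref{sec:sc} together with a result on the optimality of the exponent. Both are proved in Section~\ref{sec:pf2}. The facts we need on trace ideals are collected in the appendix.

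\section{The periodic reduced Hartree--Fock model}\label{sec:model}

\subsection{Some notation}

Let $\cR^*$ be the reciprocal lattice, $\Gamma$ a unit cell of $\cR$ which is a parallelepiped centred at $0$, and $\Gamma_L:=L\Gamma$ for integers $L\ge1$. Potentials and densities are real-valued, and spin is omitted. We write $\|\cdot\|_p$ for the norm of $L^p$, $\|\cdot\|_{(p)}$ for that of the Schatten class $\fS_p$, and $\|\cdot\|$ for the operator norm. Norms of $L\cR$-periodic functions are computed on $\Gamma_L$. We set $\langle x\rangle:=(1+|x|^2)^{1/2}$, and say that $u$ decays rapidly if $\langle x\rangle^Nu\in L^2$ for all $N$. The letters $c,C$ denote positive constants which do not depend on $L$.

An operator $X$ commuting with the translations of $L\cR$ has Bloch fibers $X_\theta$ on $L^2(\Gamma_L)$, with kernels
\begin{equation}\label{fiber}
X_\theta(x,x')=\sum_{R\in L\cR}e^{i\theta\cdot R}X(x,x'+R),\qquad \theta\in\R^3/L^{-1}\cR^*.
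\end{equation}
We denote by $\E$ the average over $\theta$, by $\Tr_LX:=\E\Tr X_\theta$ the trace per supercell, and by $\rho_X$ the density of $X$. Lastly,
$$
f_\eta(t):=\frac12-\frac1\pi\arctan\frac t\eta\quad(\eta>0),\qquad f_0:=\un_{(-\infty,0)}+\frac12\un_{\{0\}}.
$$

\subsection{Periodic ground states}

The Coulomb energy of an $L\cR$-periodic charge $\sigma$ is
\begin{equation}\label{coulomb}
D_L(\sigma):=\sup_{W\in H^1_\per(\Gamma_L)}\Big\{\int_{\Gamma_L}W\sigma-\frac1{8\pi}\|\nabla W\|_2^2\Big\}.
\end{equation}
It is infinite unless $\sigma$ has zero mean. For $\mu\in L^2_\per(\Gamma_L)$ with positive mean, the rHF energy per supercell is
$$
I_L(\mu):=\inf\big\{\Tr_L(-\Delta\gamma)+D_L(\rho_\gamma-\mu)\big\},
$$
where $0\le\gamma\le1$ commutes with the translations of $L\cR$. This convex problem has a minimizer $\gamma$, and there is a \emph{mean-field potential} $V\in H^2_\per(\Gamma_L)$ such that
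\begin{equation}\label{scfper}
\gamma=\un_{(-\infty,0)}(-\Delta+V),\qquad-\Delta V=4\pi(\rho_\gamma-\mu).
\end{equation}
The Fermi level has been absorbed in $V$. We refer to \cite{CLL} and \cite[Theorem~1]{CDL}, and to \cite[Section~2.1]{GL} for general lattices and densities. The total charge need not be an integer in these arguments.

We fix a host crystal $\mu_\per\in L^2_\per(\Gamma)$ with positive mean, a corresponding mean-field potential $V_\per$, and we set
$$
H:=-\Delta+V_\per,\qquad\gamma_0:=\un_{(-\infty,0)}(H),\qquad\rho_0:=\rho_{\gamma_0}.
$$
The functions $V_\per$ and $\rho_0$ are bounded. The Bloch waves of $H$ are denoted by $e^{ik\cdot x}p_{n,k}(x)$, with $p_{n,k}$ normalized in $L^2_\per(\Gamma)$, and their energies by $e_{n,k}$. A \emph{defect} is any compactly supported function $\nu\in L^2(\R^3)$.

\section{A defect in the infinite metal}\label{sec:whole}

The Fermi surface is $S:=\{k\in\R^3/\cR^*:\ e_{n,k}=0\text{ for some }n\}$. We make three assumptions on it.
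\begin{itemize}
\item[(A1)] $S\ne\emptyset$. For $k\in S$ the eigenvalue $0$ is simple, and the analytic branch $e(k)$ through it satisfies $\nabla e(k)\ne0$.
\item[(A2)] The Gaussian curvature of $S$ does not vanish.
\item[(A3)] For $q\notin\cR^*$, the set $S\cap(S+q)$ has zero area.
\end{itemize}

Condition (A1) is the usual definition of a regular metal, as in \cite{CEGLL}. By (A2), each component of $S$ is a closed convex surface. A curvature condition is also used in \cite{Mandel} for periodic Helmholtz equations. It is a real restriction: it describes alkali metals, but not a Fermi surface with necks like that of copper. Condition (A3) says that no two components are translates of each other, and it is automatic if $S$ is connected.

The three conditions hold for the electron gas, $V_\per=-k_F^2$, when the closed Fermi ball does not meet its $\cR^*$-translates. They persist under small smooth periodic perturbations of $V_\per$. Each such potential is self-consistent for the positive nuclear density $\mu_\per=\rho_0+\Delta V_\per/4\pi$.

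For $W\in C_c^\infty(\R^3)$, the relaxation energy of the Fermi sea in the potential $W$ is
\begin{equation}\label{defOmega}
\Omega(W):=\int_0^1\!\int_{\R^3}W\big(\rho_{f_0(H+sW)}-\rho_0\big)\,dx\,ds.
\end{equation}
Formally, this is $\min_\gamma\Tr(H+W)(\gamma-\gamma_0)$. We formulate the rHF problem in dual form, through the functional
$$
F(W):=\Omega(W)-\int_{\R^3}\nu W-\frac1{8\pi}\|\nabla W\|_2^2 .
$$

\begin{theorem}\label{th:whole}
Assume (A1)--(A3), and let $\nu$ be a defect.

\smallskip\noindent{\bf 1. Existence.} $\Omega$ extends to a continuous concave function on $L^2(\R^3)$, and $F$ has a unique maximizer $U$ on $H^1(\R^3)$. The orthogonal projection $P$ onto $\Ker(H+U)$ has finite rank, and there is an operator $0\le\delta\le P$ such that
\begin{equation}\label{scf}
\gamma=\un_{(-\infty,0)}(H+U)+\delta,\qquad-\Delta U=4\pi(\rho_\gamma-\rho_0-\nu).
\end{equation}
{\bf 2. Decay.} For all $\eps>0$ and $R\ge1$,
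\begin{equation}\label{decay}
\|U\|_{H^2(|x|>R)}\le C_\eps R^{-3/2+\eps}.
\end{equation}
\end{theorem}

The \emph{defect energy} is
$$
E(\nu):=F(U)-\int_{\R^3}V_\per\,\nu .
$$
Estimate \eqref{decay} means that $U$ decays like $|x|^{-3+\eps}$ in quadratic mean. Up to $\eps$, this is the size of the oscillations predicted by Friedel \cite{Friedel}. Note that the Fermi level is allowed to be an embedded eigenvalue of $H+U$.

\section{Proof of Theorem~\ref{th:whole}}\label{sec:pf1}

\subsection{Resolvent estimates}

Fix $0<e_0<1$ so small that for each $k$ at most one energy $e_{n,k}$ lies in the \emph{window} $[-3e_0,3e_0]$. This energy is $e(k)$. We also require its level sets $S_t$, $|t|\le3e_0$, to be regular and to have non-vanishing curvature.

All the perturbations of $H$ below range over bounded sets. We can thus choose $\kappa\ge\|V_\per\|_\infty+3$ so that the perturbed operators are bounded below by $2-\kappa$. Let $\cC_\eta$ be the polygonal path $i\eta\to i\to-\kappa+i\to-\kappa$, and let $\cC$ be the same path starting from $0$, this point being excluded. Then
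\begin{equation}\label{cauchy}
-\frac1\pi\im\int_{\cC_\eta}\frac{dz}{t-z}=f_\eta(t)\qquad(t>-\kappa).
\end{equation}
We write $G=G(z):=(H-z)^{-1}$ and $y:=\min\big(1,{\rm dist}(z,[2-\kappa,\infty))\big)$. Thus $y=\im z$ on the first side of the path, and $y=1$ on the other two.

\begin{lemma}\label{lem:G}
For $z\in\cC+[-e_0,e_0]$, $N\ge0$, $2\le p\le4$ and $0\le w_1,w_2\in L^2(\R^3)$,
\begin{align}
|G(x,x')|&\le C_N|x-x'|^{-1}\langle y(x-x')\rangle^{-N},\label{kernel}\\
\|w_1^{1/2}Gw_2^{1/2}\|_{(p)}&\le C\,y^{\frac12-\frac2p}\|w_1\|_2^{1/2}\|w_2\|_2^{1/2}.\label{schatten}
\end{align}
In particular, $G$ is uniformly bounded from $L^{4/3}$ to $L^4$.
\end{lemma}

For the Laplacian, the last assertion is due to Kenig, Ruiz and Sogge \cite{KRS}, and the $\fS_4$ bound to Frank and Sabin \cite{FS}. We follow their interpolation argument.

\begin{proof}
Let $0\le\beta\le1$ be smooth, supported inside the window and equal to $1$ on $[-2e_0,2e_0]$. On the last two sides of the path take $\beta=0$ instead. We have
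$$
(1-\beta(H))G=(H+\kappa)^{-1}+(H+\kappa)^{-1}g(H)(H+\kappa)^{-1},
$$
where $g$ is a constant plus a symbol of order $-1$, uniformly in $z$. By the Helffer--Sj\"ostrand formula and the Combes--Thomas estimate, the norm of $g(H)$ between two unit cells decays faster than any power of their distance \cite{GK}. The kernel of $(H+\kappa)^{-1}$ is bounded by that of $(1-\Delta)^{-1}$. Hence $(1-\beta(H))G$ satisfies \eqref{kernel} with $y=1$. By Young's inequality it satisfies \eqref{schatten} as well.

For $1\le\re\zeta\le2$, the kernel of $\beta(H)(H-z)^{-\zeta}$ is a constant multiple of
$$
\int\frac{\beta(t)I(t)}{(t-z)^{\zeta}}\,dt,\qquad I(t)=\int_{S_t}e^{ik\cdot(x-x')}p_k(x)\overline{p_k(x')}\,\frac{d\sigma(k)}{|\nabla e(k)|},
$$
where $p_k$ is the periodic part of the Bloch wave with energy $e(k)$. The amplitude is smooth in $k$, uniformly in $x,x'$. Let $r=|x-x'|\ge1$. By (A2) and stationary phase \cite[Chapter~VIII]{Stein}, $I(t)$ is a finite sum of terms $r^{-1}e^{irh(t)}a(t)$. Here $h$ and $a$ are uniformly bounded in each $C^N$, and $|h'|=|\nabla e|^{-1}\ge c$, the gradient being evaluated at the stationary point.

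Cut the integral smoothly into a central piece $|t-\re z|\lesssim\ell:=\max(y,1/r)$ and dyadic pieces $|t-\re z|\sim2^j\ell$. Integration by parts bounds the latter by $r^{-1}(2^j\ell)^{1-\re\zeta}(2^j\ell r)^{-N}$, and also applies to the central piece if $y\ge1/r$. If $y<1/r$, rescale the central piece by $r$. It is then $O(r^{\re\zeta-2})$, because the Fourier transform of $s\mapsto(s-iv)^{-\zeta}$ is $O(|\tau|^{\re\zeta-1})$ uniformly in $v>0$. The same fact covers $r\le1$. Altogether, the kernel is bounded by
$$
C_Ne^{C|\im\zeta|}\langle r\rangle^{\re\zeta-2}\langle yr\rangle^{-N}.
$$
The case $\zeta=1$ gives \eqref{kernel}, hence \eqref{schatten} for $p=2$. For simple functions $w_1,w_2$, the family $w_1^{\zeta/2}\beta(H)(H-z)^{-\zeta}w_2^{\zeta/2}$ has operator norm at most $Ce^{C|\im\zeta|}$ on $\re\zeta=0$. On $\re\zeta=2$, its $\fS_2$ norm is at most $Ce^{C|\im\zeta|}\|w_1\|_2\|w_2\|_2$. Interpolation (see the appendix) gives $p=4$, and H\"older's inequality gives the other values. For the last assertion, write $f\in L^{4/3}$ as $w^{1/2}g$ with $w=|f|^{2/3}$ and $g\in L^2$.
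\end{proof}

\subsection{The linear response of the metal}

For $W\in L^2(\R^3)$, set
$$
Q^\eta(W):=-\frac1\pi\im\int_{\cC_\eta}\Tr(WG)^2\,dz .
$$
For $L\cR$-periodic potentials, $Q_L^\eta$ is defined in the same way with $\Tr_L$. Let $\Lambda:=|G_\theta(z)|^{1/2}$.

\begin{lemma}\label{lem:Q}
For all small $\eta>0$,\begin{equation}\label{coercive}
0\le Q^\eta(W)\le C\|W\|_2^2,\qquad Q^\eta(W)\ge c\|W\|_2^2-C\|\nabla W\|_2^2,
\end{equation}
and the same holds for $Q_L^\eta$. If $\phi\in H^1_\per(\Gamma_L)$ has zero mean and $z\in\cC$, then
\begin{equation}\label{Ybound}
\E\|\Lambda\phi\Lambda\|_{(2)}^2\le C\min\Big\{\frac{\|\phi\|_2^2}y,\ \ L\log^2\Big(\frac2y\Big)\|\phi\|_2^2+\frac{\|\nabla\phi\|_2^2}y\Big\}.
\end{equation}
These bounds remain valid for $H+m$, uniformly for small $m\in\R$.
\end{lemma}

\begin{proof}
We start with a volume estimate of the kind used in \cite{FST}. For $a\le b\le3e_0$, let $v_q(a,b)$ be the measure of $\{k:|e(k)|\le a,\ |e(k+q)|\le b\}$. It is at most $Ca$ times the area of $\{k\in S:|e(k+q)|\le Cb\}$. There are $q_0,\tau>0$ such that
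\begin{equation}\label{nesting}
v_q(a,b)\le\frac{Cab}{|q|}\ \text{ if }0<|q|\le q_0,\qquad v_q(a,b)\le Cab^{\tau}\ \text{ if }{\rm dist}(q,\cR^*)\ge q_0.
\end{equation}
Indeed, for small $q$ the function $e(\cdot+q)/|q|$ on $S$ is $C^1$-close to $\nabla e\cdot q/|q|$, which vanishes transversally by (A2). For the other values of $q$, the analytic function $e(\cdot+q)|_S$ has only zeros of finite order, by (A3). We conclude by compactness and van der Corput's sublevel estimate. Both arguments, like those which follow, are uniform for nearby Fermi levels.

Given $d(a,b)\ge0$, consider the nonnegative quadratic form
$$
W\mapsto\iint d(a,b)\Tr\big(W\,d\Pi(a)\,W\,d\Pi(b)\big),
$$
where $\Pi$ is the spectral measure of $H$, and its periodic analogue. These forms are diagonal in the quasi-momentum $q$ of $W$. The component $e^{iq\cdot x}g(x)$, with $g$ $\cR$-periodic, contributes the average over $k$ of
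$$
\sum_{n,n'}d(e_{n,k},e_{n',k+q})\,|\langle p_{n',k+q},g\,p_{n,k}\rangle|^2 .
$$
By \eqref{cauchy}, $Q^\eta$ corresponds to
$$
d(a,b)=\frac{f_\eta(a)-f_\eta(b)}{b-a}\le\frac{\un_{ab<0}}{|a|+|b|}+\frac{\eta}{a^2+\eta^2}+\frac{\eta}{b^2+\eta^2}.
$$
The last two terms contribute $2\eta\|WG(i\eta)\|_{(2)}^2\le C\|W\|_2^2$, by \eqref{kernel}. In the first term, the pairs with one energy outside the window contribute at most $C\int\rho_0W^2$. The other pairs contribute at most $C\|g\|_2^2\sum_av_q(a,a)/a$, where $a$ is dyadic. This sum is bounded by \eqref{nesting}, since for $|q|\le q_0$ a change of sign forces $a\le C|q|$. The upper bound in \eqref{coercive} follows.

Now let $g=1$, $|q|\le q_0$ and $\ell=\max(|q|,\eta)$. For $q_0$ small we have $|\langle p_{k+q},p_k\rangle|\ge1/2$. Moreover $d(e(k),e(k+q))\ge c/\ell$ on a set of measure at least $c\ell$. If $|q|\le\eta$, take the set $|e(k)|\le\eta$. Otherwise take the set where $\nabla e\cdot q\ge2c'|q|$ and $-c'|q|\le e(k)\le0$, with $c'$ small. Write $W=W^\flat+W^\sharp$, where $W^\flat$ contains the frequencies $|q|\le q_0$. Then $Q^\eta(W^\flat)\ge c\|W^\flat\|_2^2$ and $\|W^\sharp\|_2\le q_0^{-1}\|\nabla W\|_2$. As $\sqrt{Q^\eta}$ is a bounded seminorm, the lower bound follows.

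For \eqref{Ybound}, take $d(a,b)=|a-z|^{-1}|b-z|^{-1}$. The first bound follows from $2d\le|a-z|^{-2}+|b-z|^{-2}$ and \eqref{kernel}. For the second, apply the first to $\phi^\sharp$. The frequencies of $\phi^\flat$ satisfy $|q|\ge c/L$. By \eqref{nesting}, the pairs with both energies in the window contribute at most $CL\log^2(2/y)\|\phi\|_2^2$. The other pairs contribute at most $C\log(2/y)\|\phi\|_2^2$.
\end{proof}

By \eqref{kernel}, $Q^\eta(W)$ converges as $\eta\to0$ when $W\in L^1\cap L^2$. By \eqref{coercive} it then converges for all $W\in L^2$. We write $Q$ both for the limit, which satisfies \eqref{coercive}, and for the associated bounded periodic operator. Its kernel is bounded by
\begin{equation}\label{Qkernel}
C\int_\cC|G(x,x')|\,|G(x',x)|\,|dz|\le C|x-x'|^{-2}\langle x-x'\rangle^{-1}.
\end{equation}
This bound is not integrable, so some care is needed to invert the screened operator. Let $\un_j$ be the indicator function of $\{2^j\le\langle x\rangle<2^{j+1}\}$, $j\ge0$.

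\begin{lemma}\label{lem:inv}
Let $X$ be either $Q$ or $(-\Delta+4\pi Q)^{-1}$. For all $s<3/2$, we have $\|\un_jX\un_l\|\le C_s2^{-s|j-l|}$.
\end{lemma}

\begin{proof}
For $Q$, use boundedness if $|j-l|\le1$ and \eqref{Qkernel} otherwise. By \eqref{coercive}, $-\Delta+4\pi Q$ is invertible. Its inverse is $N(1-\Delta)^{-1}$, where
$$
M:=(1-\Delta)^{-1}(4\pi Q-1),\qquad N:=(1+M)^{-1}
$$
are bounded. Let $M_R$ be the block of $M$ between the cells $\Gamma$ and $\Gamma+R$. Then $\|M_R\|_{(2)}\le C\langle R\rangle^{-3}$, and the Bloch symbol $M(q)=\sum_Re^{iq\cdot R}M_R$ is bounded in $\fS_2$.

The Littlewood--Paley piece $|R|\sim r$ of $M(\cdot)$ is $O(r^{-3/2})$ in $L^2(dq;\fS_2)$ and $O(1)$ in $L^\infty$. It is therefore $O(r^{-3/4})$ in $L^4$. Summing over dyadic $r$, the finite differences with step $h$ satisfy
$$
\|\Delta_h^2M\|_{L^2}\le C|h|^{3/2},\qquad\|\Delta_hM\|_{L^4}\le C|h|^{3/4}.
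$$
Using twice the identity $\Delta_hN=-N(\cdot+h)(\Delta_hM)N$, we get
$$
\|\Delta_h^2N\|_{L^2}\le C\big(\|\Delta_h^2M\|_{L^2}+\|\Delta_hM\|_{L^4}^2\big)\le C|h|^{3/2}.
$$
Plancherel's identity, averaged over $|h|\le1/r$, gives $\sum_{|R|\ge r}\|N_R\|_{(2)}^2\le Cr^{-3}$. Hence $\|\un_jN\un_l\|_{(2)}^2\le C2^{-3|j-l|}$ for $|j-l|$ large. The factor $(1-\Delta)^{-1}$ has an exponentially decaying kernel, so it preserves the claimed bound.
\end{proof}

\subsection{Existence of the maximizer}\label{sec:exist}

To deal with embedded eigenvalues we need nonlocal perturbations. Let $\cX$ be the space of self-adjoint operators $\cW=W+A$ with finite norm
$$
\|\cW\|_\cX:=\|W\|_2+\|\langle x\rangle^2A\langle x\rangle^2\|_{(1)}.
$$
Such an operator is bounded from $L^4$ to $L^{4/3}$. It factorizes as $\cW=w^{1/2}Bw^{1/2}$, with $w=|W|+\|\cW\|_\cX\langle x\rangle^{-4}$ and $B=B^*$, $\|B\|\le2$. Let $G_\cW:=(H+\cW-z)^{-1}$. With the regularized log-determinant $\cD$ of the appendix, define
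$$
\Omega^\eta(\cW):=-\frac1\pi\im\int_{\cC_\eta}\cD(\cW G)\,dz.
$$
This makes sense because $1+s\cW G$ is invertible for $0\le s\le1$, with an inverse of norm at most $C/y$. By \eqref{cauchy},
\begin{align}
d\Omega^\eta(\cW)\cV&=\Tr\cV\big(f_\eta(H+\cW)-f_\eta(H)\big),\label{grad}\\
d^2\Omega^\eta(\cW)(\cV,\cV)&=\frac1\pi\im\int_{\cC_\eta}\Tr(\cV G_\cW)^2\,dz\le0,\label{hess}
\end{align}
the sign coming from the monotonicity of $f_\eta$.

The forms $Q^\eta$ are uniformly bounded and convergent on $\cX$, because \eqref{kernel} gives $\|w^{1/2}G\langle x\rangle^{-2}\|_{(2)}^2\le C\|w\|_2$. By \eqref{Dbounds} and \eqref{schatten} with $p=3$, on bounded subsets of $\cX$,
$$
\big|\cD(\cW G)+\tfrac12\Tr(\cW G)^2\big|\le Cy^{-1/2}\log(2/y)\|\cW\|_\cX^3 .
$$
Hence $\Omega:=\lim_{\eta\to0}\Omega^\eta$ exists, and
\begin{equation}\label{cubic}
\Omega(\cW)=-\tfrac12Q(\cW)+O(\|\cW\|_\cX^3).
\end{equation}
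It is concave and locally bounded, hence continuous.

On $[-\kappa,\infty)$, the function $f_\eta(t)-\frac\eta\pi\re(t-i)^{-1}$ is $O(\langle t\rangle^{-2})$ uniformly and tends to $f_0(t)$. For $\cV=\phi\in C_c^\infty$ we can therefore use dominated convergence in \eqref{grad}:
\begin{equation}\label{HF}
\Omega(\cW+t\phi)-\Omega(\cW)=\int_0^t\!\int\phi\,\big(\rho_{f_0(H+\cW+s\phi)}-\rho_0\big)\,dx\,ds.
\end{equation}
In particular $\Omega$ extends \eqref{defOmega}.

By \eqref{coercive} and \eqref{cubic}, the function $\Omega(W)-\frac1{16\pi}\|\nabla W\|_2^2$ is at most $-c\|W\|_{H^1}^2$ on a small ball of $H^1$. By concavity it is at most $-c\|W\|_{H^1}$ outside this ball. The rest of $F$ is bounded above, by Sobolev's inequality. So $F$ is continuous, strictly concave, and tends to $-\infty$ at infinity. It has a unique maximizer $U$.

\subsection{Proof of \eqref{scf}}\label{sec:scf}

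Call $\cW\in\cX$ \emph{regular} if, for some $e_1>0$, $G_\cW(z)$ is bounded from $L^{4/3}$ to $L^4$ uniformly in $z\in\cC+[-e_1,e_1]$. By a Neumann series, the bound then holds on a neighbourhood of $\cW$. For a factorization $\cW=w^{1/2}Bw^{1/2}$ we have
\begin{equation}\label{Tmatrix}
G_\cW=G-Gw^{1/2}Tw^{1/2}G,\qquad T:=(1+BK)^{-1}B,\qquad K:=w^{1/2}Gw^{1/2},
\end{equation}
and $(1+BK)^{-1}=1-Bw^{1/2}G_\cW w^{1/2}$ is uniformly bounded. Consequently $G_\cW$ also satisfies \eqref{schatten}.

Insert \eqref{Tmatrix} in \eqref{hess}. The leading term is $-Q^\eta(\cV)$. The others contain at least three factors in $\fS_3$, so their integrands are $O(y^{-1/2}\|\cV\|_\cX^2)$. Thus $\Omega^\eta$ is uniformly $C^{1,1}$ near a regular point, and so is $\Omega$. Its gradient in the local directions is
\begin{equation}\label{rho}
\rho[\cW]:=\rho_{f_0(H+\cW)}-\rho_0=\lim_{\eta\to0}\frac1\pi\im\int_{\cC_\eta}\rho_{Gw^{1/2}Tw^{1/2}G}\,dz\ \in L^2(\R^3),
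\end{equation}
the limit being weak.

The next lemma is a periodic counterpart of results of Agmon \cite{Agmon} and of Ionescu and Schlag \cite{IS}.

\begin{lemma}\label{lem:reg}
Let $\cW=U+A$, where $A=A^*$ has finite rank and its range consists of rapidly decaying functions. Then $\Ker(H+\cW)$ is finite-dimensional, and its elements and their gradients decay rapidly. If it is trivial, then $\cW$ is regular.
\end{lemma}

\begin{proof}
Suppose that $z_n\to0$ with $\im z_n>0$, that $g_n\to g$ in $L^{4/3}$, that $G(z_n)g_n\rightharpoonup u$ in $L^4$, and that $\im\langle g_n,G(z_n)g_n\rangle\to0$. We claim that, for large $R$,
\begin{equation}\label{ext}
\|u\|_{L^4(|x|>R)}\le C\|g\|_{L^{4/3}(|x|>R/20)}+C_NR^{-N}\|g\|_{4/3}.
\end{equation}

Fix a unit vector $\omega$ and a smooth function $0\le a\le1$, equal to $0$ below $-1/2$ and to $1$ above $1/2$. Let $\Theta$ multiply the Bloch wave of energy $e(k)$ by $\beta(e(k))\,a(\omega\cdot\nabla e/|\nabla e|)$, and annihilate the other Bloch waves. Put
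$$
\widetilde G:=(1-\Theta)G(z)+\Theta G(\bar z)=G-2i\Theta\im G .
$$
As $0\le\Theta\im G\le\im G$, the Cauchy--Schwarz inequality shows that $\widetilde G$ is uniformly bounded from $L^{4/3}$ to $L^4$, and that $\widetilde G(z_n)g_n\rightharpoonup u$. In $\beta(H)\widetilde G$, write $G(z)=i\int_0^\infty e^{-it(H-z)}dt$, and use the adjoint formula for $G(\bar z)$. Suppose that $\omega\cdot(x-x')\ge\frac34|x-x'|$. On the supports of the two amplitudes, the phases $k\cdot(x-x')\mp te(k)$ then have gradients of length at least $c(|x-x'|+t)$. So in this cone the kernel of $\widetilde G$ is $O(|x-x'|^{-N})$ at large distances. The cone condition holds when $\omega\cdot x\ge0.9|x|$ and $|x'|\le|x|/20$. Finitely many directions $\omega$ now give \eqref{ext}.

If moreover $g=-\cW u$, then $m(R):=\|u\|_{L^4(|x|>R)}$ satisfies
$$
m(R)\le C\|U\|_{L^2(|x|>R/20)}\,m(R/20)+C_NR^{-N}\|u\|_4 .
$$
The first coefficient tends to $0$, so iteration gives $m(R)\le C_N'R^{-N}\|u\|_4$. As $(H+\cW)u=0$ and $U\in L^4$, elliptic regularity yields $\|\langle x\rangle^Nu\|_{H^2}\le C_N''\|u\|_4$.

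Any $u\in\Ker(H+\cW)$ arises in this way, with $g_n=Hu$ and $z_n=i/n$. Indeed $G(z_n)Hu\to u$ in $L^2$, since $\Ker H=\{0\}$. The unit ball of the kernel is therefore compact, and the first assertion follows.

Suppose that $\cW$ is not regular. Then there are $z_n\to0$ and $h_n\to0$ in $L^{4/3}$ such that $u_n:=G_\cW(z_n)h_n$ has norm $1$ in $L^4$. By elliptic regularity, a subsequence converges to some $u$, weakly in $L^4$ and strongly in $L^4_{\rm loc}$. Hence $g_n:=h_n-\cW u_n\to-\cW u$ in $L^{4/3}$. Since $u_n=G(z_n)g_n$, this limit is not zero. Finally $\im\langle g_n,u_n\rangle=\im\langle h_n,u_n\rangle\to0$. By the above, $u$ is a nonzero element of $\Ker(H+\cW)$.
\end{proof}

In particular $P$ has finite rank. For $0\le\delta\le P$, consider the distribution
$$
\sigma_\delta:=\rho_{\un_{(-\infty,0)}(H+U)+\delta}-\rho_0-\nu+\frac{\Delta U}{4\pi}.
$$
Let $\phi\in C_c^\infty$ and $H_s:=H+U+s\phi$. As $s\to0$, $H_s$ converges in the norm resolvent sense. So each weak limit point of $f_0(H_s)$ has the form $\un_{(-\infty,0)}(H+U)+\delta$ with $0\le\delta\le P$. The traces against $\phi$ converge along the same sequence. Indeed, if $h\in C_c^\infty(\R)$ equals $1$ on $[-\kappa,0]$, then $h(H_s)\phi h(H_s)$ converges in $\fS_1$.

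By \eqref{HF} and the inequality $F(U+t\phi)\le F(U)$ for $t>0$, it follows that $\langle\sigma_\delta,\phi\rangle\le0$ for some $\delta$. The distributions $\sigma_\delta$ form a compact convex set of finite dimension, and no test function separates it strictly from $0$. It therefore contains $0$, which is \eqref{scf}.

We next move the embedded eigenvalue away from the Fermi level by a finite-rank perturbation, as in \cite{AHS}. For an orthogonal projection $P'\le P$, set
\begin{equation}\label{shifted}
A:=P-2P',\qquad\cU:=U+A .
\end{equation}
By Lemma~\ref{lem:reg}, $\cU$ is regular, and $f_0(H+\cU)=\un_{(-\infty,0)}(H+U)+P'$. Integrating \eqref{grad} along $U+sA$ gives
\begin{equation}\label{OmegaA}
\Omega(\cU)+\Tr P'+\Tr(\gamma_0A)=\Omega(U).
\end{equation}
Write $\delta=\sum_it_iP_i$ as a finite convex combination of such projections, and let $\cU^i$ correspond to $P_i$. Equation \eqref{scf} becomes
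\begin{equation}\label{scf2}
-\Delta U=4\pi\Big(\sum_it_i\rho[\cU^i]-\nu\Big).
\end{equation}
In particular $U\in H^2(\R^3)$.

\subsection{Proof of \eqref{decay}}

Let $\cU$ be as in \eqref{shifted}, and factorize it with $w=|U|+\langle x\rangle^{-4}$. Then
$$
T=\frac Uw+T',\qquad T':=w^{-1/2}Aw^{-1/2}-Bw^{1/2}G_\cU w^{1/2}B .
$$
Accordingly, \eqref{rho} splits as $\rho[\cU]=-QU+n$. By \eqref{schatten} for $G_\cU$ with $p=4$, the operator $T'$ is bounded in $\fS_4$, and $\|\un_{|x|>R}T'\|_{(4)}+\|T'\un_{|x|>R}\|_{(4)}\to0$ as $R\to\infty$, uniformly on $\cC$. Given $\eps>0$, choose $R$ so that $T'$ is within $\eps$ of $\un_{|x|<R}T'\un_{|x|<R}$ in $\fS_4$.

Set $a_l:=\|\un_lw\|_2$, and let $\phi=\un_j\phi$ with $\|\phi\|_2=1$. Then
$$
\int_\cC\big\||\phi|^{1/2}G\,\un_lw^{1/2}\big\|_{(8/3)}^2\,|dz|\le C2^{-\frac32|j-l|}a_l .
$$
For $|j-l|\le1$ this follows from \eqref{schatten}, since $y^{-1/2}$ is integrable. Otherwise, bound the norm by the $\fS_2$ norm and use \eqref{kernel}. The same bound holds for $G^*$. Moreover $\|X\|_{(8/3)}^2\le\sum_l\|X\un_l\|_{(8/3)}^2$, by the triangle inequality for $XX^*$. H\"older's inequality with $\frac38+\frac14+\frac38=1$ now gives
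\begin{equation}\label{nbound}
\|\un_jn\|_2\le C_\eps2^{-3j/2}+C\eps\sum_l2^{-\frac32|j-l|}a_l .
\end{equation}
By \eqref{scf2}, $(-\Delta+4\pi Q)U=4\pi(\sum_it_in_i-\nu)$. For $0<s<s'<3/2$, Lemma~\ref{lem:inv} yields
$$
a_j\le C_{\eps,s'}2^{-s'j}+C_{s'}\eps\sum_l2^{-s'|j-l|}a_l .
$$
For small $\eps$, the last operator is a contraction both on $\ell^\infty$ and for the norm $\sup_j2^{sj}|a_j|$. Since $(a_j)$ is bounded, iteration gives $a_j\le C_s2^{-sj}$. Going back to \eqref{nbound} and Lemma~\ref{lem:inv}, we find
\begin{equation}\label{rhodecay}
\|\rho[\cU]\|_{L^2(|x|>R)}\le C_sR^{-s}\qquad(s<3/2)
\end{equation}
for every $\cU$ of the form \eqref{shifted}. Elliptic regularity in \eqref{scf2} gives \eqref{decay}.\qed

\section{Application to the supercell method}\label{sec:sc}

\subsection{Convergence of the supercell method}

For $L$ large, the supercell defect energy is
$$
E_L(\nu):=I_L(\mu_\per+\nu_L)-I_L(\mu_\per).
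$$
The supercell is kept neutral by its electrons, and the integral over its Brillouin zone is exact. This corresponds to a calculation with converged $k$-point sampling. The additional quadrature error due to a fixed finite set of $k$-points is not considered here. Let $V_\per+W_L$ be any mean-field potential for $\mu_\per+\nu_L$.

\begin{theorem}\label{th:main}
Assume (A1)--(A3), and let $\nu$ be a defect.

\smallskip\noindent{\bf 1. Absence of pollution.}
\begin{equation}\label{nopoll}
\lim_{L\to\infty}\sigma(H+W_L)=\sigma(H+U).
\end{equation}
That is, every point of $\sigma(H+U)$ is the limit of a sequence $\lambda_L\in\sigma(H+W_L)$, and every finite accumulation point of such a sequence lies in $\sigma(H+U)$.

\smallskip\noindent{\bf 2. A priori error estimates.} For each $\eps>0$ there is $C_\eps$ such that, for $L$ large,
\begin{align}
|E_L(\nu)-E(\nu)|&\le C_\eps L^{-3+\eps},\label{mainE}\\
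\|W_L-U\|_{H^1(\Gamma_L)}&\le C_\eps L^{-3/2+\eps}.\label{mainW}
\end{align}
\end{theorem}

As for the linear problem in \cite{CEM2}, the energy converges at twice the rate of the solution. Estimate \eqref{mainE} holds when $\int\nu\ne0$, so no Makov--Payne term appears.

The next result shows that the exponent $3$ is attained by the leading term of the small-defect expansion. We do not prove a lower bound for a fixed defect of finite size.

\begin{proposition}\label{prop:opt}
Let $\cR=\Z^3$ and $V_\per=-k_F^2$ with $0<k_F<\pi$. Let $\nu\in C_c^\infty(\R^3)$ be radial and nonzero. The limit
$$
d_L:=\lim_{t\to0}t^{-2}\big(E_L(t\nu)-E(t\nu)\big)
$$
exists, and $\limsup_{L\to\infty}L^3|d_L|>0$ for all $k_F$ outside a meagre set.
\end{proposition}

\subsection{Formulation as a concave maximization problem}

For a symmetric perturbation $\cW$ acting on $L^2(\Gamma_L)$, and for $W\in H^1_\per(\Gamma_L)$, set
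\begin{align*}
\Omega_L(\cW)&:=\E\min_{0\le\gamma\le1}\Tr\big((H_\theta+\cW)(\gamma-\gamma_{0,\theta})\big),\\
F_L(W)&:=\Omega_L(W)-\int_{\Gamma_L}\nu W-\frac1{8\pi}\|\nabla W\|_2^2 .
\end{align*}
Both functions are concave. Let $\gamma$ be a periodic state. By \eqref{scfper} for the host, its energy for $\mu_\per+\nu_L$, minus the energy of $\gamma_0$ for $\mu_\per$, equals
$$
\Tr_LH(\gamma-\gamma_0)+D_L(\rho_\gamma-\rho_0-\nu_L)-\int V_\per\,\nu .
$$
Taking $\nu=0$ shows that $\gamma_0$ realizes $I_L(\mu_\per)$. By \eqref{coulomb}, the first two terms add up to at least $F_L(W)$, for every $W$. By \eqref{scfper}, equality holds when $\gamma$ is the minimizer and $W=W_L$. Thus
\begin{equation}\label{dual}
E_L(\nu)+\int V_\per\,\nu=\max_{W\in H^1_\per(\Gamma_L)}F_L(W)=F_L(W_L).
\end{equation}

\section{Proof of Theorem~\ref{th:main} and Proposition~\ref{prop:opt}}\label{sec:pf2}

We write $a\prec b$, or $a=O_\prec(b)$, if for each $\eps>0$ we have $|a|\le C_\eps L^\eps b$ for large $L$. Such bounds are uniform in $z$, in $\theta$ and in the potential $\psi$ below.

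Fix $\chi\in C_c^\infty(\frac12\Gamma)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_L:=\chi(\cdot/L)$. For $\cU=U+A$ as in \eqref{shifted}, set
$$
U_L:=\chi_L^2U,\qquad A_L:=\chi_LA\chi_L,\qquad\cU_L:=U_L+A_L .
$$
These operators act both on $L^2(\R^3)$ and on $L^2(\Gamma_L)$. We have $\|U_L-U\|_{H^2(\R^3)}\prec L^{-3/2}$, and $\|A_L-A\|_\cX=O(L^{-N})$ for all $N$. So $\cU_L$ is regular, uniformly for large $L$. Since $\Omega$ is $C^{1,1}$ near $\cU$, and $\int\rho[\cU](U_L-U)\prec L^{-3}$ by \eqref{rhodecay}, we have
\begin{equation}\label{trunc}
\Omega(\cU_L)-\Omega(\cU)\prec L^{-3},\qquad\|\rho[\cU_L]-\rho[\cU]\|_{L^2(\R^3)}\prec L^{-3/2}.
\end{equation}

\subsection{The supercell energy near the infinite-volume solution}

The main estimate is the following.

\begin{proposition}\label{prop:key}
For $\psi\in H^1_\per(\Gamma_L)$, let
$$
h(\psi):=\Omega_L(\cU_L+\psi)-\Omega(\cU)-\int_{\Gamma_L}\rho[\cU]\,\psi .
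$$
Then $h(0)\prec L^{-3}$. If $\|\psi\|_{H^1}\le L^{-5/4}$, then
\begin{equation}\label{key}
h(\psi)\le-c\|\psi\|_2^2+O_\prec\big(L^{-3}+\|\nabla\psi\|_2^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $\cU_L=w^{1/2}Bw^{1/2}$ with $w:=\chi_L^2(|U|+\langle x\rangle^{-4})$, where $B=B^*$ is uniformly bounded on $L^2(\Gamma_L)$. The function $w$ is bounded in $L^2\cap L^\infty$, and \eqref{decay} gives
$$
\|w\|_1\prec1 .
$$
Let $K$ and $T$ be the whole-space operators in \eqref{Tmatrix}. Then $(1+BK)^{-1}$ and $T$ are uniformly bounded, and $\|K\|_{(2)}\prec1$ by \eqref{kernel}.

\medskip\noindent{\bf Step 1: the mean of $\psi$ moves the Fermi level.}
Write $\psi=m+\phi$, where $m$ is a constant and $\phi$ has zero mean. Then $|m|\le CL^{-3/2}\|\psi\|_2$. Taking $\gamma_m:=\un_{(-\infty,0)}(H+m)$ as reference state, we get $\Omega_L(\cU_L+\psi)=\cT_1+\cT_2$, where
\begin{align*}
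\cT_1&=\E\Tr\big((H_\theta+m+\cU_L+\phi)(\gamma_m-\gamma_0)_\theta\big),\\
\cT_2&=-\frac1\pi\,\E\im\int_{\cC-m}\cD\big((\cU_L+\phi)G_\theta\big)\,dz .
\end{align*}
The formula for $\cT_2$ follows by integrating the analogue of \eqref{grad} in each fiber and letting $\eta\to0$.

By (A1), $\Tr_L(H+m)(\gamma_m-\gamma_0)\le-cm^2L^3$. The operator $\gamma_m-\gamma_0$ has a sign, and its density is $\cR$-periodic and $O(|m|)$. So $\cU_L$ contributes $O(|m|\|w\|_1)$ to $\cT_1$. The function $\phi$ contributes only through its frequencies in $\cR^*\setminus\{0\}$, which gives $O(|m|L^{3/2}\|\nabla\phi\|_2)$. Hence
\begin{equation}\label{T1}
\cT_1\le-cm^2L^3+O_\prec\big(|m|+\|\nabla\phi\|_2^2\big),\qquad\cT_1=0\ \text{ if }m=0 .
\end{equation}

We next discard the smallest values of $y$ in $\cT_2$. Let $p=7/4$. Splitting the spectrum of $H_\theta$ into the window and its complement, we obtain
$$
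\E\|(\cU_L+\phi)G_\theta\|_{(p)}^p\le CL^3y^{1-p}+C\,\E\|(\cU_L+\phi)(1-\Delta_\theta)^{-1}\|_{(p)}^p\le CL^3y^{-3/4}.
$$
Here we used \eqref{basis} with plane waves, and $2p>3$. Let $\eta:=L^{-30}$. By \eqref{Dbounds}, the range $y\le\eta$ contributes $O(L^{-4})$ to $\cT_2$. From now on $z\in\cC_\eta-m$, so that $\log(2/y)\prec1$.

\medskip\noindent{\bf Step 2: the periodic images.}
Let $K_\theta:=w^{1/2}G_\theta w^{1/2}$. For $x\in\Gamma_L$ and $x'\in\frac12\Gamma_L$, \eqref{kernel} gives
\begin{equation}\label{images}
\sum_{R\in L\cR\setminus0}|G(x,x'+R)|^2\le\frac C{L^3y},\qquad\sum_{R\in L\cR\setminus0}|G(x,x'+R)|\le\frac C{L^3y^2}.
\end{equation}
Let $Z$ be the sum of $\|K_\theta(z')-K(z')\|_{(2)}$ over the following $O(\log L)$ points $z'$: the point $z$, the point $-\kappa$, and the points $-m+i2^jy$ with $j\ge0$ and $2^jy\le1$. By \eqref{fiber}, \eqref{images} and Parseval's identity in $\theta$,
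\begin{equation}\label{Z}
\E K_\theta=K,\qquad\E Z^2\prec\frac1{L^3y},\qquad Z\prec\frac1{L^3y^2}.
\end{equation}
By the spectral theorem,
$$
\Lambda^2=|G_\theta(z)|\le C\sum_j\im G_\theta(-m+i2^jy)+C\,G_\theta(-\kappa).
$$
Consequently
\begin{equation}\label{alpha}
\|w^{1/2}\Lambda\|_{(4)}^2=\|w^{1/2}\Lambda^2w^{1/2}\|_{(2)}\prec1+Z .
\end{equation}

\medskip\noindent{\bf Step 3: expansion of the determinant.}
Let $Y:=\Lambda\phi\Lambda$, and define the remainder $\cE$ by
\begin{equation}\label{expansion}
\begin{split}
\cD\big((\cU_L+\phi)G_\theta\big)={}&\cD(BK)+d\cD(BK)\big(B(K_\theta-K)\big)\\
&-\Tr\big(\phi\,G_\theta w^{1/2}Tw^{1/2}G_\theta\big)+\cE .
\end{split}
\end{equation}
Fix $\eps>0$, and suppose first that $Z+\|Y\|\le L^{-\eps}$. On the segment from $K$ to $K_\theta$, the operators $1+BK'$ have uniformly bounded inverses. For $\im z>0$ the segment stays in the domain of $\cD$. Indeed $\im\langle v,K'v\rangle>0$ unless $K'v=0$, so $BK'$ has no nonzero real eigenvalue. Hence $\cD(\cU_LG_\theta)=\cD(BK_\theta)$ equals the first two terms on the right of \eqref{expansion}, up to $O(Z^2)$.

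Moreover $T_\theta:=(1+BK_\theta)^{-1}B$ satisfies $\|T_\theta-T\|_{(2)}\le CZ$. By \eqref{alpha},
$$
G'_\theta:=(H_\theta+\cU_L-z)^{-1}=G_\theta-G_\theta w^{1/2}T_\theta w^{1/2}G_\theta=\Lambda J\Lambda,\qquad\|J\|\prec1 .
$$
For $0\le s\le1$, the resolvent of $H_\theta+\cU_L+s\phi$ is $\Lambda J(1+sYJ)^{-1}\Lambda$, and $\|YJ\|\le1/2$ for large $L$. We apply Taylor's formula in $s$ to $\cD((\cU_L+s\phi)G_\theta)$. The first derivative at $0$ is $\Tr\phi(G'_\theta-G_\theta)$, and replacing $T_\theta$ by $T$ in it costs $O_\prec(Z\|Y\|_{(2)})$. We obtain
\begin{equation}\label{fine}
\cE=-\tfrac12\Tr(\phi G'_\theta)^2+O_\prec\big(Z^2+Z\|Y\|_{(2)}+\|Y\|\,\|Y\|_{(2)}^2\big),
\end{equation}
where $\Tr(\phi G'_\theta)^2\prec\|Y\|_{(2)}^2$.

Suppose next that $Z+\|Y\|>L^{-\eps}$. By \eqref{alpha}, $\|\Lambda\cU_L\Lambda\|_{(2)}\prec1+Z$. Also $1+(\cU_L+\phi)G_\theta$ has an inverse of norm at most $C/y$. By \eqref{Dbounds} and \eqref{alpha}, every term of \eqref{expansion} other than $\cE$ is then $O_\prec(1+Z^2+\|Y\|_{(2)}^2)$. In this case $1\le2L^{2\eps}(Z^2+\|Y\|_{(2)}^2)$. Since $\eps$ is arbitrary, the two cases show that, for all $\theta$,
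\begin{equation}\label{crude}
\cE\prec Z^2+\|Y\|_{(2)}^2 .
\end{equation}

\medskip\noindent{\bf Step 4: integration of the remainder.}
Let $y_1:=L^{-11/10}$, and set
$$
r:=L^{-3}+L^{-3/2}\|\psi\|_2+L^{-1/10}\|\phi\|_2^2+\|\nabla\phi\|_2^2 .
$$
By \eqref{crude}, \eqref{Z} and the second bound in \eqref{Ybound},
$$
\int_\eta^{y_1}\E|\cE|\,dy\prec L^{-3}+Ly_1\|\phi\|_2^2+\|\nabla\phi\|_2^2\le r .
$$
For $y\ge y_1$ we have $Z\prec L^{-4/5}$ and $\|Y\|\le\|\phi G_\theta\|\le C\|\phi\|_2/y\le CL^{-3/20}$. So \eqref{fine} holds for all $\theta$. By \eqref{Z} and the first bound in \eqref{Ybound}, its error term has mean $O_\prec(r/y)$. Furthermore,
$$
\big|\Tr(\phi G'_\theta)^2-\Tr(\phi G_\theta)^2\big|\le\frac Cy\,\|\phi G_\theta w^{1/2}\|_{(2)}\|w^{1/2}G_\theta\phi\|_{(2)} .
$$
By \eqref{images} and the Hardy and Poincar\'e inequalities, both norms on the right have mean square at most
$$
C\int w(x')\int_{\Gamma_L}\phi(x)^2\Big(\frac1{|x-x'|^2}+\frac1{L^3y}\Big)dx\,dx'\prec\|\nabla\phi\|_2^2+L^{-19/10}\|\phi\|_2^2\le r .
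$$
Therefore, with $Q_L^{y_1}$ computed for $H+m$,
\begin{equation}\label{intE}
-\frac1\pi\,\E\im\int_{\cC_\eta-m}\cE\,dz=-\tfrac12Q_L^{y_1}(\phi)+O_\prec(r).
\end{equation}

\medskip\noindent{\bf Step 5: integration of the main terms.}
The second term on the right of \eqref{expansion} has zero mean. By \eqref{fiber}, the trace in the third term has mean $\int_{\R^3}\phi\,g_z$, where $\phi$ is extended periodically and $g_z$ is the density of $Gw^{1/2}Tw^{1/2}G$. By \eqref{kernel},
$$
|g_z(x)|\le C_N\int\frac{w(x')\,dx'}{|x-x'|^2\langle y(x-x')\rangle^N}.
$$
It follows that
$$
\|g_z\|_{L^2(\R^3)}\prec1,\qquad\int_{\R^3\setminus\Gamma_L}|\phi\,g_z|\prec\frac{\|\phi\|_1}{L^3y}\le\frac{Cr}y .
$$
The functions $\cD(BK)$ and $g_z\in L^2(\R^3)$ are holomorphic in $z$ and are $O_\prec(1)$, uniformly as $y\to0$. By Cauchy's theorem, replacing the path $\cC_\eta-m$ by $\cC$ changes their integrals by $O_\prec(|m|+\eta)$. Their integrals over $\cC$ give $\Omega(\cU_L)$ and $\rho[\cU_L]$. With \eqref{trunc} and \eqref{intE}, we get
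$$
\cT_2=\Omega(\cU)+\int_{\Gamma_L}\rho[\cU]\,\phi-\tfrac12Q_L^{y_1}(\phi)+O_\prec(r).
$$
For $\psi=0$ this reads $h(0)\prec L^{-3}$. In general, we add \eqref{T1}, use \eqref{coercive}, and note that $m\int_{\Gamma_L}\rho[\cU]\prec|m|$ by \eqref{rhodecay}. This gives $h(\psi)\le-c\|\psi\|_2^2+O_\prec(r)$. For large $L$, Young's inequality absorbs the two middle terms of $r$, and \eqref{key} follows.
\end{proof}

\subsection{Proof of \eqref{mainE} and \eqref{mainW}}

\noindent{\bf Lower bound.} Take $P'=0$ in \eqref{shifted}, so that $A=P$. Let $P_L$ be the orthogonal projection onto $\chi_L\Ker(H+U)$. By Lemma~\ref{lem:reg}, $\|(H_\theta+U_L)P_L\|_{(1)}=O(L^{-N})$. Replacing a state $\gamma$ by $(1-P_L)\gamma(1-P_L)$ therefore changes $\Tr(H_\theta+U_L)\gamma$ by $O(L^{-N})$, and it makes $\Tr A_L\gamma$ vanish. Since $\E\Tr(\gamma_{0,\theta}A_L)=\Tr(\gamma_0A_L)$, we obtain
$$
\Omega_L(U_L)\ge\Omega_L(\cU_L)+\Tr(\gamma_0A)-O(L^{-N})\ge\Omega(U)-O_\prec(L^{-3}).
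$$
The last step uses Proposition~\ref{prop:key} and \eqref{OmegaA}. By \eqref{decay}, it follows that
\begin{equation}\label{lower}
F_L(U_L)\ge F(U)-O_\prec(L^{-3}).
\end{equation}

\noindent{\bf Upper bound.} Let $\|\psi\|_{H^1}\le L^{-5/4}$ and $0<\eps<1/10$. Since $h$ is concave, $h(\psi)\le t^{-1}(h(t\psi)+|h(0)|)$ for $0<t\le1$. Hence
$$
h(\psi)\le-ct\|\psi\|_2^2+C_\eps L^\eps\big(t^{-1}L^{-3}+t\|\nabla\psi\|_2^2\big).
$$
The choice $t=(16\pi C_\eps L^\eps)^{-1}$ gives, with new constants,
\begin{equation}\label{key2}
h(\psi)\le-c_\eps L^{-\eps}\|\psi\|_2^2+\frac1{16\pi}\|\nabla\psi\|_2^2+C_\eps L^{-3+2\eps}.
\end{equation}
For any $P'$ and any $0\le\gamma\le1$, we have $\Tr A_L\gamma\ge-\Tr P'$. With \eqref{OmegaA}, this gives
\begin{align*}
\Omega_L(U_L+\psi)&\le\Omega_L(\cU_L+\psi)+\Tr P'+\Tr(\gamma_0A_L)\\
&=\Omega(U)+\int_{\Gamma_L}\rho[\cU]\,\psi+h(\psi)+O(L^{-N}).
\end{align*}
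Apply this and \eqref{key2} to each $\cU^i$, and average with the weights $t_i$. By \eqref{scf2}, the terms of $F_L(U_L+\psi)$ which are linear in $\psi$ add up to
$$
\frac1{4\pi}\int_{\Gamma_L}\psi\,\Delta(U_L-U)\prec L^{-3/2}\|\psi\|_2 .
$$
After Young's inequality, we arrive at
\begin{equation}\label{upper}
F_L(U_L+\psi)\le F(U)-c_\eps L^{-\eps}\|\psi\|_{H^1}^2+C_\eps L^{-3+2\eps}.
\end{equation}

By \eqref{lower} and \eqref{upper}, for large $L$ we have $F_L(U_L+\psi)<F_L(U_L)$ on the sphere $\|\psi\|_{H^1}=L^{-5/4}$. Since $F_L$ is concave, $W_L-U_L$ lies inside this sphere. We may thus take $\psi=W_L-U_L$ in \eqref{upper}. Comparing with \eqref{lower}, we get
$$
|F_L(W_L)-F(U)|\le C_\eps L^{-3+2\eps},\qquad\|W_L-U_L\|_{H^1(\Gamma_L)}^2\le C_\eps L^{-3+3\eps}.
$$
Together with \eqref{dual} and \eqref{decay}, this proves \eqref{mainE} and \eqref{mainW}.

\subsection{Absence of pollution}

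We use a localization argument, as is done for the linear problem in \cite{CEM1}. Extend $U_L$ periodically. By the last estimate, $\|(W_L-U_L)(H-i)^{-1}\|\to0$ on $L^2(\R^3)$. It is therefore enough to prove \eqref{nopoll} for $H+U_L$. Since $U$ is continuous and tends to $0$ at infinity, on each ball of radius $\sqrt L$ the potential $U_L$ is uniformly within $o(1)$ of an $L\cR$-translate of $U$.

If $\lambda\in\sigma(H+U)$, compactly supported approximate eigenfunctions show that ${\rm dist}(\lambda,\sigma(H+U_L))\to0$. Conversely, let $\lambda$ be an accumulation point. Along a subsequence there are normalized $u_L$ with $\|(H+U_L-\lambda)u_L\|_2\to0$. Take a smooth partition of unity $\sum_j\xi_j^2=1$ at scale $\sqrt L$. Then
$$
\sum_j\|(H+U_L-\lambda)\xi_ju_L\|_2^2=o(1),\qquad\sum_j\|\xi_ju_L\|_2^2=1 .
$$
So one of the functions $\xi_ju_L$, once translated and normalized, is an approximate eigenfunction of $H+U$. Hence $\lambda\in\sigma(H+U)$. This completes the proof of Theorem~\ref{th:main}.\qed

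\subsection{Proof of Proposition~\ref{prop:opt}}

Let $p:=2k_F$. For the electron gas, $Q$ is the Fourier multiplier by the Lindhard function
$$
\ell_p(r)=\frac p{8\pi^2}\Big(\frac12+\frac{p^2-r^2}{4pr}\log\Big|\frac{p+r}{p-r}\Big|\Big),\qquad r=|q| .
$$
By \eqref{cubic}, $t^{-2}\Omega(tW)\to-\frac12Q(W)$ uniformly on bounded sets.

For fixed $L$, the function $t^{-2}\Omega_L(t\psi)$ tends to the periodic form with the same multiplier. To see this, split $\psi=m+\phi$ as in Step~1 above, with $\cU_L=0$. The term $\cT_1$ gives the zero mode, since $\ell_p(0)$ is the density of states. In $\cT_2$, bipolar coordinates give $\E\|\Lambda\phi\Lambda\|_{(2)}^2\le C_L\log^2(2/y)\|\phi\|_2^2$, so dominated convergence applies by \eqref{Dbounds}. These concave functions of $\psi$ are locally uniformly bounded on $L^2$. The convergence is thus uniform on compact subsets of $L^2$, and in particular on bounded subsets of $H^1_\per(\Gamma_L)$.

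By concavity, the rescaled maxima converge in both problems. With $\widehat\nu(|q|):=\int\nu e^{-iq\cdot x}dx$, we obtain
$$
d_L=\frac1{L^3}\sum_{q\in\frac{2\pi}L\Z^3}g(|q|,p)-\int_{\R^3}g(|q|,p)\frac{dq}{(2\pi)^3},\qquad g(r,p):=\frac{|\widehat\nu(r)|^2}{2\big(\ell_p(r)+r^2/4\pi\big)}.
$$
As a function of $(q,p)$, $g$ is smooth away from $|q|=p$. Near this set, $g(r,r+s)$ is a smooth function of $(r,s,s\log|s|)$. The coefficient of $s\log|s|$ at $s=0$ is
$$
a(r)=\frac{|\widehat\nu(r)|^2}{32\pi^2\big(\ell_r(r)+r^2/4\pi\big)^2},
$$
which is positive outside a discrete set. The other singular terms have two integrable derivatives in $s$. For $0\le\vartheta\in C_c^\infty(0,2\pi)$, the Riemann--Lebesgue lemma therefore gives
$$
\int g(r,p)\vartheta(p)e^{iLp}\,dp=e^{iLr}b_L(r),\qquad L^2b_L\to c_1a\vartheta .
$$
Here $c_1\ne0$ is an absolute constant, and the convergence holds in the Schwartz topology. By Poisson summation,
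$$
\int d_L\,\vartheta(p)e^{iLp}\,dp=\sum_{n\in\Z^3\setminus0}\frac1{2\pi^2L|n|}\int_0^\infty r\sin(L|n|r)e^{iLr}b_L(r)\,dr .
$$
Only the six terms with $|n|=1$ have a non-oscillating part. The sum is thus $c_2L^{-3}\int ra\vartheta\,dr+o(L^{-3})$, with an absolute constant $c_2\ne0$.

Let $I\subset(0,2\pi)$ be a compact interval on which $a>0$, and let $b:=\frac12|c_2|\min_Ira(r)$. By the last formula, each of the closed sets
$$
\{p\in I:\ |d_L|\le bL^{-3}\text{ for all }L\ge L_0\}
$$
has empty interior. Outside their meagre union, $\limsup L^3|d_L|\ge b$. Countably many such intervals cover $\{a>0\}$, and the result follows.\qed

\section{Appendix: regularized determinants and Schatten norms}

The following facts are standard; see \cite{Simon}.

Let $X\in\fS_2$ have eigenvalues $x_j\notin(-\infty,-1]$. With the principal logarithm, set
$$
\cD(X):=\sum_j\big(\log(1+x_j)-x_j\big).
$$
This is a branch of $\log\det_2(1+X)$. It is holomorphic, with
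$$
d\cD(X)X'=\Tr\big(((1+X)^{-1}-1)X'\big).
$$
It depends only on the nonzero eigenvalues, so it is invariant under cyclic permutation of factors. In particular $\cD(w^{1/2}Bw^{1/2}G)=\cD(BK)$. Suppose that $|1+x_j|\ge b>0$ for all $j$. Weyl's inequality $\sum_j|x_j|^p\le\|X\|_{(p)}^p$ gives, for $1\le p\le2$,
\begin{equation}\label{Dbounds}
\begin{split}
|\cD(X)|&\le C\log(2+b^{-1})\,\|X\|_{(p)}^p,\\
\big|\cD(X)+\tfrac12\Tr X^2\big|&\le C\log(2+b^{-1})\,\|X\|_{(3)}^3 .
\end{split}
\end{equation}
On the right, $X$ may be replaced by any operator with the same nonzero eigenvalues. For $1\le p\le2$ and any orthonormal basis $(\varphi_n)$,
\begin{equation}\label{basis}
\|X\|_{(p)}^p\le\sum_n\|X\varphi_n\|^p .
\end{equation}

Finally, let $X(\zeta)$ be an analytic family of at most exponential growth on the strip $0\le\re\zeta\le2$. If $\|X(it)\|\le M_0e^{C|t|}$ and $\|X(2+it)\|_{(2)}\le M_2e^{C|t|}$ for all real $t$, then $\|X(1)\|_{(4)}\le C'(M_0M_2)^{1/2}$.

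\end{document}
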